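\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\tb}{t_{\mathbf{b}}}
\newcommand{\esssup}{\operatorname*{ess\,sup}}

\begin{document}
\title{A short proof of regularity for a kinetic boundary layer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of H.~Chen's weighted $C^1$ estimate, and of his $W^{1,p}$ estimate for $p<2$, for the steady hard-sphere Boltzmann equation in a half space with incoming data. The solution is compared with its image under a stretching of the half line that fixes the wall. The difference has zero incoming data, and an elementary $L^\infty$ estimate controls it by its values on a compact set of non-grazing velocities, where the equation itself bounds the derivative. The same estimate yields the Gaussian decay in velocity on which the theorem rests.
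\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

A gas of hard spheres that fills the half space $x>0$ and tends to a Maxwellian with bulk velocity $(u,0,0)$ is described by the steady Boltzmann equation $v_1\p_xF=Q(F,F)$. Put $\xi=v-(u,0,0)$, $M(\xi)=(2\pi)^{-3/2}e^{-|\xi|^2/2}$ and $F=M+\sqrt M f$. Throughout the paper,
\[
v_1=\xi_1+u
\]
is the normal velocity. With prescribed incoming data, the problem for $f(x,\xi)$ is
\begin{equation}\label{eq}
\begin{cases}
v_1\p_xf+\nu f=Kf+\Gamma(f,f), & x>0,\ \xi\in\R^3,\\
f(0,\xi)=f_b(\xi), & v_1>0,
\end{cases}
\end{equation}
and $f\to0$ as $x\to\infty$. Here $\nu-K$ is the linearized collision operator and $\Gamma$ is the symmetric bilinear one; see Section~\ref{sec:collision}. The collision frequency $\nu$ is continuous and satisfies
\[
\nu_0(1+|\xi|)\le\nu(\xi)\le\nu_1(1+|\xi|)
\]
with absolute constants $\nu_0,\nu_1>0$.

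The linear problem was solved by Bardos--Caflisch--Nicolaenko \cite{BCN}. Small nonlinear solutions were constructed by Ukai--Yang--Yu \cite{UYY} for $u\notin\{0,\pm\sqrt{5/3}\}$ and by Golse \cite{Golse} for $u=0$. The range $0<|u|\ll1$ describes the passage from evaporation to condensation. In this range Bernhoff--Golse \cite{BG} obtained solutions that decay in $x$ uniformly in $u$; see also Liu--Yu \cite{LY}.

The derivative $\p_xf$ is in general singular at the grazing set
\[
\mathcal D=\{(0,\xi):\ v_1=0\}.
\]
For the linearized equation in a slab, I-K.~Chen and Hsia \cite{CH} described the resulting logarithmic singularity of the gradients of moments. In convex domains, Guo--Kim--Tonon--Trescases \cite{GKTT} compensated the grazing singularity by a kinetic weight, and Guo--Wu \cite{GW} proved weighted derivative bounds for a Milne problem with geometric correction. For \eqref{eq}, H.~Chen \cite{Chen} introduced a kinetic weight suited to the flat wall and proved weighted $C^1$ and $W^{1,p}$ estimates for the Bernhoff--Golse solution. Our purpose is to prove his results by a much shorter argument.

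\subsection{Main result}

Fix $0<\theta<1/4$, and write
\[
w(\xi)=e^{\theta|\xi|^2},\qquad w_{\tilde\theta}(\xi)=e^{\tilde\theta|\xi|^2},\qquad m(x)=\frac{x}{1+x}.
\]
We always assume
\begin{equation}\label{standing}
|u|\le1,\qquad 0<\gamma\le\nu_0/2,\qquad\text{so that}\quad \gamma|v_1|\le\nu/2 .
\end{equation}
Constants depend only on $\theta$ unless we say otherwise.

By a \emph{solution} of \eqref{eq}, or of a linear equation of the same form, we mean a bounded function which, for a.e.\ $\xi$, is locally Lipschitz in $x\in[0,\infty)$, satisfies the equation for a.e.\ $x$, and takes the incoming value. Since $v_1\ne0$ a.e., every bounded mild or distributional solution has such a representative.

\begin{definition}[Kinetic weight of \cite{Chen}]
Let $\chi$ be smooth and non-decreasing on $[0,\infty)$, with $\chi(s)=s$ for $s\le1/2$, $\chi(s)=1$ for $s\ge2$, and $\chi'\le1$. Set
\[
\alpha(x,\xi)=\chi\Big(\sqrt{v_1^2+(\nu_0x/8)^2}\Big).
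\]
\end{definition}

\begin{theorem}\label{thm:main}
There are $A_0,C>0$ with the following property. Let $f$ be a solution of \eqref{eq} such that
\begin{equation}\label{hyp}
\|wf(x,\cdot)\|_{L^\infty_\xi}\le Ae^{-\gamma x},\qquad A\le A_0 .
\end{equation}
Then, almost everywhere,
\begin{equation}\label{main}
\Big(\frac{|v_1|}{\nu(\xi)}+m(x)\Big)\,w(\xi)\,|\p_xf(x,\xi)|\le CAe^{-\gamma x}.
\end{equation}
Consequently, for $0\le\tilde\theta<\theta$, $\gamma_0<\gamma$, $1\le p<2$ and $\delta>0$,
\begin{align}
\|e^{\gamma x}w_{\tilde\theta}\,\alpha\,\p_xf\|_{L^\infty_{x,\xi}}&\le C_\infty A,\label{C1}\\
\|e^{\gamma_0x}w_{\tilde\theta}\,\p_xf\|_{L^p_{x,\xi}}&\le C_pA,\label{W1p}\\
\int_\delta^\infty\!\!\int_{\R^3}e^{2\gamma_0x}w_{\tilde\theta}^2\,|\p_xf|^2\dd\xi\dd x&\le C_\delta A^2.\label{H1}
\end{align}
These three constants may also depend on $\tilde\theta$, and the last two on $\gamma-\gamma_0$. None depends on $u$.

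If $f$ is continuous on $(0,\infty)\times\R^3$, then $\p_xf$ exists and is continuous on that whole set, including $v_1=0$, and \eqref{main} holds at each of its points.
\end{theorem}

\begin{remark}
Taking $A=C\e$ gives \cite[Theorem 1]{Chen}. That theorem assumes $0<|u|\ll1$, $\gamma\ll1$ and $\tilde\theta\ll\theta$, and has $w_{\tilde\theta/2}$ in place of $w_{\tilde\theta}$ in \eqref{W1p} and \eqref{H1}. Its symmetry and compatibility conditions on $f_b$ are needed only to produce a solution.
\end{remark}

As in \cite{Chen}, a second theorem verifies the hypotheses of the first.

\begin{theorem}\label{thm:cont}
There are $\e_0,C>0$ with the following property. Let $0<\e\le\e_0$, and let $f$ be a solution of \eqref{eq} with $\|wf_b\|_{L^\infty_\xi}\le\e$ and $|f|\le\e e^{-\gamma x}$. Then
\[
\|wf(x,\cdot)\|_{L^\infty_\xi}\le C\e e^{-\gamma x}.
\]
If $f_b$ is continuous, then $f$ has a representative that is continuous on $([0,\infty)\times\R^3)\setminus\mathcal D$.
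\end{theorem}

Combined with the existence theorem of \cite{BG}, this gives \cite[Theorem 2]{Chen}; see Corollary~\ref{cor}.

\subsection{Difficulty and main idea}

The equation bounds $v_1\p_xf$, so the whole problem is to bound $m(x)\p_xf$ when $v_1$ is small. Inserting $|\p_xf|\lesssim1/|v_1|$ into $K\p_xf$ produces a divergent integral. In \cite{Chen} this is overcome by iterating Duhamel's formula twice, integrating by parts in velocity, and estimating the integral of $K(1/\alpha)$ along characteristics. The derivative is then constructed by fixed-point arguments for the penalized system of \cite{BG}. We replace these steps by two observations.

\smallskip
\textbf{1. Grazing and large velocities can be absorbed.} The operator $\nu^{-1}K$ has small $L^\infty$ norm on functions supported where $|v_1|$ is small or $|\xi|$ is large. Hence a solution of the linear equation is controlled by its data and by its values on a fixed compact set $E$ of non-grazing velocities (Lemma~\ref{lem:key}).

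\smallskip
\textbf{2. Stretching the half line preserves the boundary data.} The difference
\[
f(x+hm(x),\xi)-f(x,\xi)
\]
is bounded and vanishes at $x=0$. The stretching changes the equation only by an $O(h)$ multiple of $v_1\p_xf$, which we already control. On $E$ the difference is $O(h)$, again by the equation. By the first observation it is $O(h)$ everywhere, and this is the bound on $m\p_xf$. No singular weight is ever integrated against $K$.

\smallskip
Both observations have classical antecedents. The field $\frac{x}{1+x}\p_x$ is the usual conormal derivative of characteristic boundary problems, as in Gu\`es \cite{Gues} and Masmoudi--Rousset \cite{MR}. The use of difference quotients tangent to the boundary goes back to Nirenberg \cite{Nir}. Discarding large and nearly grazing velocities is standard in $L^\infty$ kinetic theory; see for instance \cite{Guo,GW}. Increments in $x$ of $Kf$ are used in \cite{CH}. What we add is the combination of these devices for \eqref{eq}.

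\medskip
\textbf{Outline.} Section~\ref{sec:prelim} contains the collision estimates and the linear estimate. Theorem~\ref{thm:cont} is proved in Section~\ref{sec:cont}. Theorem~\ref{thm:main} is proved in Section~\ref{sec:reg}, which uses neither Section~\ref{sec:cont} nor the existence theory.

\section{Preliminaries}\label{sec:prelim}

We first record the existence theorem. It is used only in Corollary~\ref{cor}. Let $\mathcal R\xi=(\xi_1,-\xi_2,-\xi_3)$.

\begin{theorem}[Bernhoff--Golse \cite{BG}]\label{thm:BG}
There are $\e_*,C_*>0$, $r\in(0,1]$ and $\gamma\in(0,\nu_0/2]$ such that the following holds. Let $0<|u|\le r$ and $\e\le\e_*$. Suppose that $f_b\circ\mathcal R=f_b$, that $\|(1+|\xi|)^3f_b\|_{L^\infty_\xi}\le\e$, and that
\begin{equation}\label{compat}
\big\langle v_1Y_1[u]\,\mathfrak R_{u,\gamma}[f_b]\big\rangle=\big\langle v_1Y_2[u]\,\mathfrak R_{u,\gamma}[f_b]\big\rangle=0 .
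\end{equation}
Then \eqref{eq} has a unique solution with $f(x,\mathcal R\xi)=f(x,\xi)$ and $(1+|\xi|)^3|f|\le C_*\e e^{-\gamma x}$.
\end{theorem}

This is \cite[Theorem 2.1]{BG}, with the size of the solution taken from \cite[Proposition 6.1]{BG}, in the form and normalization quoted in \cite[Theorem 3]{Chen}. The two scalar conditions \eqref{compat} are those of \cite[Theorem 2.1]{BG}. Their form plays no role below.

\subsection{The collision operators}\label{sec:collision}

For $\xi_*\in\R^3$ and $\omega\in\mathbb S^2$, let
\begin{gather*}
\xi'=\xi-((\xi-\xi_*)\cdot\omega)\omega,\qquad \xi_*'=\xi_*+((\xi-\xi_*)\cdot\omega)\omega,\\
\mathrm d\mu_\xi=|(\xi-\xi_*)\cdot\omega|\sqrt{M(\xi_*)}\dd\omega\dd\xi_* .
\end{gather*}
The measure $\mu_\xi$ has mass at most $C\nu(\xi)$, and $\Gamma$ is the symmetric bilinear operator determined by
\[
\Gamma(f,f)(\xi)=\int\big[f(\xi')f(\xi_*')-f(\xi)f(\xi_*)\big]\dd\mu_\xi .
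\]
For each $\omega$, the map $(\xi,\xi_*)\mapsto(\xi',\xi'_*)$ is a linear isometry, so $\Gamma$ is well defined on functions given almost everywhere. We use the classical hard-sphere formula \cite[Chapter 3]{Glassey}: $Kf(\xi)=\int\mathbf k(\xi,\eta)f(\eta)\dd\eta$, where
\begin{equation}\label{kernel}
\mathbf k(\xi,\eta)=\frac{c_2}{|\xi-\eta|}\,e^{-\frac18|\xi-\eta|^2-\frac18\frac{(|\xi|^2-|\eta|^2)^2}{|\xi-\eta|^2}}-c_1|\xi-\eta|\,e^{-\frac14(|\xi|^2+|\eta|^2)}
\end{equation}
and $c_1,c_2>0$ are constants.

For $1\le N\le\infty$ and $0<\rho<1$, define
\[
W_N=\min\{w,N\},\qquad \|g\|_N=\esssup_{x,\xi}\,e^{\gamma x}W_N|g|,\qquad E_\rho=\{\xi:\ |v_1|\ge\rho,\ |\xi|\le1/\rho\}.
\]
When $N=\infty$ we write $\|g\|$, so \eqref{hyp} reads $\|f\|\le A$. Finite values of $N$ are needed only for Theorem~\ref{thm:cont}. The weighted kernel bound in the next proof is a variant of \cite[Lemma 3]{Guo}.

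\begin{lemma}\label{lem:coll}
Uniformly in $N$ and $\rho$,
\begin{align}
\|\nu^{-1}\Gamma(f,g)\|_N&\le C\|f\|_N\|g\|_N,\label{Gamma}\\
\|\nu^{-1}Kg\|_N&\le C\rho\|g\|_N+C\|\mathbf 1_{E_\rho}g\|_N.\label{K}
\end{align}
In particular, $\|\nu^{-1}Kg\|_N\le C\|g\|_N$.
\end{lemma}

\begin{proof}
Since $|\xi|^2\le|\xi'|^2+|\xi_*'|^2$ and $W_N\ge1$, we have $W_N(\xi)\le W_N(\xi')W_N(\xi_*')$ and $W_N(\xi)\le W_N(\xi)W_N(\xi_*)$. Together with the bound on the mass of $\mu_\xi$, this gives \eqref{Gamma}.

Let $z=\xi-\eta$ and $s=\big||\xi|^2-|\eta|^2\big|$. Then $W_N(\xi)/W_N(\eta)\le e^{\theta s}$. In the first term of \eqref{kernel} use $s\le\frac12(|z|^2+s^2/|z|^2)$. In the second use $\max\{s,|z|^2/2\}\le|\xi|^2+|\eta|^2$. With $c=(1-4\theta)/16>0$, we obtain
\begin{equation}\label{kappa}
|\mathbf k(\xi,\eta)|\frac{W_N(\xi)}{W_N(\eta)}\le C\big(|z|^{-1}+|z|\big)e^{-2c|z|^2}\le C\kappa(z),\qquad \kappa(z):=\frac{e^{-c|z|^2}}{|z|}.
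\end{equation}
The function $\kappa$ is radially decreasing, and it is integrable both on $\R^3$ and on the plane $z_1=0$. Hence
\begin{align*}
\int_{|\eta_1+u|<\rho}\kappa(\xi-\eta)\dd\eta&\le2\rho\int_{\R^2}\kappa(0,y)\dd y\le C\rho,\\
\int_{|\eta|>1/\rho}\kappa(\xi-\eta)\dd\eta&\le\rho\int_{\R^3}(|\xi|+|z|)\kappa(z)\dd z\le C\rho\,\nu(\xi).
\end{align*}
Splitting the integral $Kg$ into $\eta\notin E_\rho$ and $\eta\in E_\rho$ proves \eqref{K}.
\end{proof}

The following lemma is needed only for the statements about continuity.

\begin{lemma}\label{lem:dct}
Let $I$ be an interval, and let $f,g$ be bounded on $I\times\R^3$.
\begin{enumerate}
\item[(a)] If $f(\cdot,\eta)$ is continuous for a.e.\ $\eta$, then $Kf$ is continuous on $I\times\R^3$.
\item[(b)] For every $\xi$, and for a.e.\ $(\xi_*,\omega)$, none of $\xi_*,\xi',\xi_*'$ lies in the plane $\{v_1=0\}$. If $f,g$ are continuous on $I\times\{v_1\ne0\}$, then $\int f(x,\xi')g(x,\xi_*')\dd\mu_\xi$ and $\int f(x,\xi_*)\dd\mu_\xi$ are continuous on $I\times\R^3$.
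\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $(x_n,\xi_n)\to(x,\xi)$, the integrands $\mathbf k(\xi_n,\cdot)f(x_n,\cdot)$ converge a.e. By \eqref{kappa} with $N=1$, they are dominated by $C\kappa(\xi_n-\cdot)$, which converges in $L^1$. So the integrals converge.

(b) If $0<|\omega_1|<1$, the first components of $\xi_*,\xi',\xi_*'$ are non-constant affine functions of $\xi_*$. This proves the first claim, and the second follows by dominated convergence.
\end{proof}

\subsection{A linear estimate}

Let $\tb(x,\xi)=x/v_1$ if $v_1>0$, and $\tb=\infty$ otherwise. Suppose that $g$ is a solution of $v_1\p_xg+\nu g=S$ with incoming data $g_b$. Integration along characteristics gives, almost everywhere,
\begin{equation}\label{duhamel}
g=e^{-\nu\tb}g_b+\mathcal TS,\qquad \mathcal TS(x,\xi):=\int_0^{\tb}e^{-\nu t}S(x-tv_1,\xi)\dd t .
\end{equation}
The first term is zero when $\tb=\infty$; there the boundedness of $g$ removes the contribution from $x=\infty$. By \eqref{standing} we have $e^{-\nu\tb}\le e^{-\gamma x}$ and $e^{-\nu t}e^{\gamma tv_1}\le e^{-\nu t/2}$. Therefore
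\begin{equation}\label{transport}
\|e^{-\nu\tb}g_b\|_N\le\|W_Ng_b\|_{L^\infty_\xi},\qquad \|\mathcal TS\|_N\le2\|\nu^{-1}S\|_N .
\end{equation}

\begin{lemma}\label{lem:key}
There is $\rho>0$, depending only on $\theta$, such that the following holds with $E=E_\rho$, uniformly in $N$. If $g$ solves
\[
v_1\p_xg+\nu g=Kg+q
\]
with incoming data $g_b$, and $\|g\|_N<\infty$, then
\[
\|g\|_N\le C\big(\|W_Ng_b\|_{L^\infty_\xi}+\|\nu^{-1}q\|_N+\|\mathbf 1_Eg\|_N\big).
\]
\end{lemma}

\begin{proof}
By \eqref{duhamel}, \eqref{transport} and \eqref{K},
\[
\|g\|_N\le\|W_Ng_b\|_{L^\infty_\xi}+2\|\nu^{-1}q\|_N+C\rho\|g\|_N+C\|\mathbf 1_{E_\rho}g\|_N .
\]
Choose $\rho$ with $C\rho\le1/2$.
\end{proof}

From now on $E$ is fixed. On $E$, both $w$ and $\nu/|v_1|$ are bounded by constants.

\section{Gaussian decay in $\xi$ and continuity}\label{sec:cont}

\subsection{Proof of Theorem \ref{thm:cont}}\

\textbf{Step 1: the Gaussian bound.} Put $a(N)=\|f\|_N$. We have $a(1)\le\e$, and
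\[
a(N)\le a(N')\le(N'/N)\,a(N)\qquad\text{for }N\le N'<\infty.
\]
So $a$ is finite and continuous on $[1,\infty)$. Since $w$ is bounded on $E$, we also have $\|\mathbf 1_Ef\|_N\le C\e$. Lemma~\ref{lem:key} and \eqref{Gamma} give
\[
a(N)\le C_1\big(\e+a(N)^2\big),
\]
with $C_1\ge1$ independent of $N$. If $4C_1^2\e<1$, this excludes the value $a(N)=2C_1\e$. Hence $a(N)<2C_1\e$ for all finite $N$. Letting $N\to\infty$ gives $\|f\|\le A:=2C_1\e$.

\smallskip
\textbf{Step 2: continuity.} Let $\Omega=([0,\infty)\times\R^3)\setminus\mathcal D$. The map $\tb:\Omega\to[0,\infty]$ is continuous, so $e^{-\nu\tb}f_b$ is continuous on $\Omega$. Moreover, $x-tv_1>0$ for $(x,\xi)\in\Omega$ and $0<t<\tb$. By dominated convergence, $\mathcal TS$ is therefore continuous on $\Omega$ whenever $S$ is continuous for $x>0$ and $\nu^{-1}S$ is bounded.

By Lemma~\ref{lem:dct}(a), $Kf$ is continuous. Define $g_0=0$ and
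\[
g_{n+1}=e^{-\nu\tb}f_b+\mathcal T\big(Kf+\Gamma(g_n,g_n)\big).
\]
By induction and Lemmas~\ref{lem:coll} and \ref{lem:dct}(b), each $g_n$ is continuous on $\Omega$ and has finite norm. By \eqref{duhamel}, $f-g_{n+1}=\mathcal T\,\Gamma(f+g_n,f-g_n)$ almost everywhere. Thus
\[
\|f-g_{n+1}\|\le C\big(2A+\|f-g_n\|\big)\|f-g_n\| .
\]
If $6CA\le1$, induction gives $\|f-g_n\|\le2^{-n}A$. Hence the continuous functions $g_n$ converge uniformly on $\Omega$. Their limit equals $f$ almost everywhere and has incoming value $f_b$. \qed

\subsection{The Bernhoff--Golse solution}

\begin{corollary}\label{cor}
Let $r,\gamma$ be as in Theorem~\ref{thm:BG}, let $0<|u|\le r$, and let $\e$ be small, independently of $u$. Suppose that $f_b$ is continuous and satisfies $f_b\circ\mathcal R=f_b$, $\|wf_b\|_{L^\infty_\xi}\le\e$ and \eqref{compat}. Then the solution of Theorem~\ref{thm:BG} is continuous away from $\mathcal D$ and satisfies \eqref{hyp} with $A=C\e$. All conclusions of Theorem~\ref{thm:main} therefore apply to it.
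\end{corollary}

\begin{proof}
Since $(1+|\xi|)^3\le Cw$, Theorem~\ref{thm:BG} applies and gives $|f|\le C\e e^{-\gamma x}$. Apply Theorem~\ref{thm:cont} with $\e$ replaced by a constant multiple of $\e$.
\end{proof}

\section{Weighted $C^1$ and $W^{1,p}$ estimates}\label{sec:reg}

In this section $f$ is a solution of \eqref{eq} with $\|f\|\le A\le A_0$, where $A_0\le1$ is small.

\subsection{The conormal estimate}

\begin{proposition}\label{prop:conormal}
We have $\|\nu^{-1}v_1\p_xf\|+\|m\,\p_xf\|\le CA$.
\end{proposition}

\begin{proof}
The equation and Lemma~\ref{lem:coll} give
\begin{equation}\label{easy}
\|\nu^{-1}v_1\p_xf\|\le\|f\|+\|\nu^{-1}Kf\|+\|\nu^{-1}\Gamma(f,f)\|\le CA .
\end{equation}
For $h>0$, set
\[
\phi(x)=x+hm(x),\qquad f_h(x,\xi)=f(\phi(x),\xi),\qquad g=f_h-f .
\]
The map $\phi$ is a diffeomorphism of $[0,\infty)$ with $\phi(0)=0$ and $x\le\phi(x)\le x+h$. In particular, composition with $\phi$ does not increase $\|\cdot\|$. So $\|f_h\|\le A$ and $\|g\|\le2A<\infty$, and $g$ has zero incoming data.

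The operators $K$ and $\Gamma$ act only on $\xi$, and $\phi'=1+hm'$. Hence
\[
v_1\p_xg+\nu g=Kg+q,\qquad q=\Gamma(f_h+f,g)+h\,m'(x)\,(v_1\p_xf)(\phi(x),\xi).
\]
Since $0<m'\le1$, \eqref{Gamma} and \eqref{easy} give
\[
\|\nu^{-1}q\|\le CA\|g\|+CAh .
\]
For a.e.\ $\xi\in E$, \eqref{easy} and the bound $\nu/|v_1|\le C$ give
\[
w(\xi)|g(x,\xi)|\le\int_x^{x+h}w(\xi)|\p_xf(y,\xi)|\dd y\le CAh\,e^{-\gamma x},
\]
that is, $\|\mathbf 1_Eg\|\le CAh$. Lemma~\ref{lem:key} now yields
\[
\|g\|\le CA\|g\|+CAh .
\]
If $CA_0\le1/2$, then $\|g/h\|\le2CA$. As $h\to0$, $g/h$ converges to $m\,\p_xf$ almost everywhere, and the proposition follows.
\end{proof}

\subsection{The derivative at grazing velocities}

The plane $v_1=0$ is a null set, so the estimates \eqref{main}--\eqref{H1} do not require the next proposition. It shows that they concern a classical derivative.

\begin{proposition}\label{prop:classical}
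If $f$ is continuous on $(0,\infty)\times\R^3$, then $\p_xf$ exists and is continuous there.
\end{proposition}

\begin{proof}
Write the equation as $v_1\p_xf+\sigma f=G$, where
\[
\sigma=\nu+\int f(\xi_*)\dd\mu_\xi,\qquad G=Kf+\int f(\xi')f(\xi_*')\dd\mu_\xi .
\]
By Lemma~\ref{lem:dct}, $\sigma$ and $G$ are continuous for $x>0$. If $A_0$ is small, then $\sigma\ge\nu_0/2$. By continuity, the equation integrated in $x$ holds for every $\xi$. So $P=\p_xf$ exists and is continuous on $U=\{x>0,\ v_1\ne0\}$, and Proposition~\ref{prop:conormal} gives $|P|\le CA/m(x)$ on $U$.

By this bound and Lemma~\ref{lem:dct}, we may differentiate $\sigma$ and $G$ in $x$ under the integral sign at every $\xi$, and the derivatives are continuous on $(0,\infty)\times\R^3$. Thus $H=\p_xG-f\p_x\sigma$ is continuous there, and
\[
v_1\p_xP+\sigma P=H\quad\text{on }U .
\]
Fix $z_0=(x_0,\xi_0)$ with $x_0>0$ and $v_1=0$, and put $\lambda=H(z_0)/\sigma(z_0)$. For fixed $T>0$ and $(x,\xi)\in U$ close to $z_0$, integrating the equation for $P-\lambda$ along the characteristic gives
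\[
|P(x,\xi)-\lambda|\le e^{-\nu_0T/2}\,|P(x-Tv_1,\xi)-\lambda|+T\max_{0\le t\le T}\big|(H-\lambda\sigma)(x-tv_1,\xi)\big| .
\]
As $(x,\xi)\to z_0$, the last term tends to zero, and the upper limit of the first term on the right is at most $e^{-\nu_0T/2}(CA/m(x_0)+|\lambda|)$. Letting $T\to\infty$ shows that $P(x,\xi)\to\lambda$.

Hence $P$, extended by $H/\sigma$ on $v_1=0$, is continuous on $(0,\infty)\times\R^3$. The identity $f(y,\xi)-f(x,\xi)=\int_x^yP(s,\xi)\dd s$ then extends by continuity to $v_1=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Estimate \eqref{main} is Proposition~\ref{prop:conormal}, and the last assertion of the theorem follows from Proposition~\ref{prop:classical}. Put $B(\xi)=\nu(\xi)e^{-(\theta-\tilde\theta)|\xi|^2}$. Since $\nu\ge\nu_0$, \eqref{main} implies
\begin{equation}\label{pointwise}
w_{\tilde\theta}\,|\p_xf|\le CA\,\frac{e^{-\gamma x}B(\xi)}{|v_1|+m(x)} .
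\end{equation}

Because $\chi(s)\le\min\{s,1\}$, we have
\[
\alpha\le|v_1|+\min\{\nu_0x/8,1\}\le C\big(|v_1|+m(x)\big).
\]
As $B$ is bounded, \eqref{pointwise} gives \eqref{C1}.

Next, $|v_1|+m\ge|v_1|^{1/2}m^{1/2}$. Therefore
\[
\|e^{\gamma_0x}w_{\tilde\theta}\p_xf\|_{L^p_{x,\xi}}^p\le(CA)^p\int_0^\infty\frac{e^{-p(\gamma-\gamma_0)x}}{m(x)^{p/2}}\dd x\int_{\R^3}\frac{B(\xi)^p}{|\xi_1+u|^{p/2}}\dd\xi .
\]
For $p<2$ both integrals are finite, uniformly in $|u|\le1$. This proves \eqref{W1p}.

Finally, $|v_1|+m(x)\ge m(\delta)$ for $x\ge\delta$. Squaring \eqref{pointwise} and integrating gives \eqref{H1}. \qed

\end{document}
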